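\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal representation results for pathwise integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary process that is H\"older continuous of order $\theta>1/2$, we find the critical regularity exponent for the representation of random variables as generalized Lebesgue--Stieltjes integrals of adapted processes. No small ball estimate is needed. When one holds, the threshold $\mu/(\lambda\theta)-1$ of Mishura and Shevchenko is replaced by $\mu/\lambda-\theta$, which is optimal. We then show that for the classical Riemann--Stieltjes integral no regularity is needed at all. If a continuous process has infinite variation near the terminal time, and its variation index there differs from $2$, then every $\F_{1-}$-measurable random variable is the integral of a continuous, uniformly small adapted process. Fractional Brownian motion has this property if and only if $H\neq1/2$.
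\end{abstract}

\begin{keyword}
integral representation\sep generalized Lebesgue--Stieltjes integral\sep Riemann--Stieltjes integral\sep small ball estimate\sep $p$-variation\sep fractional Brownian motion
\MSC[2010] 60H05 \sep 60G17 \sep 60G22
\end{keyword}

\maketitle

\section{Introduction}

A basic problem for a continuous time market model is to describe the claims that can be replicated. Let the price be an adapted process $X=\{X_t,t\in[0,1]\}$ on a stochastic basis $(\Omega,\F,\mathbb F=(\F_t)_{t\in[0,1]},\Prob)$ with the usual conditions. To replicate a claim $\xi$ from zero capital is to find an adapted process $\psi$ such that
\begin{equation}\label{eq:rep}
\xi=\int_0^1\psi_t\,dX_t\quad\text{a.s.}
\end{equation}
For a Wiener process and the It\^o integral, Dudley \cite{dudley} showed that this is possible for every functional $\xi$ of the process.

For pathwise integrals, the question was first studied by Mishura, Shevchenko and Valkeila \cite{msv}, who considered fractional Brownian motion (fBm) with $H>1/2$. They represented every $\xi$ as an improper integral. They obtained a proper integral when $\xi=Z_1$ for an adapted H\"older continuous process $Z$. Other integrators were treated in \cite{sv2,vita}, and integrands continuous on $[0,1)$ in \cite{sv}. Our starting point is the general theorem of Mishura and Shevchenko \cite[Theorem~2.1]{ms}. It gives \eqref{eq:rep} if $X$ is H\"older continuous of order $\theta>1/2$, satisfies a small ball estimate with exponents $\lambda,\mu$, and $Z$ is H\"older continuous of order $\rho>\mu/(\lambda\theta)-1$. Later, Shalaiko and Shevchenko \cite{ss} extended the definition of the integral with respect to fBm and weakened the assumption on $Z$ to $|Z_1-Z_t|=O(|\log(1-t)|^{-a})$ with $a>1$. Bounded integrands for Gaussian quasi-helices were considered in \cite{bms}, again for H\"older continuous $Z$.

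To our knowledge, all results on proper pathwise representation in this line of work assume a rate of approximation for $\xi$ and a quantitative non-degeneracy of $X$. We determine to what extent these assumptions are needed.

First, we keep the integral and the class of integrands of \cite{ms}. For every H\"older continuous $X$ we identify the critical value of $\rho$ (Theorem~\ref{thm:exact}). Under the assumptions of \cite{ms} this gives the condition $\rho>\mu/\lambda-\theta$, which cannot be relaxed even to equality (Theorem~\ref{thm:smallball}).

Second, we prove an analogue of Dudley's theorem for the proper Riemann--Stieltjes integral, with a continuous integrand and no rate for $\xi$ (Theorem~\ref{thm:rs}). It needs neither small ball estimates nor H\"older continuity. For the H\"older continuous processes above, our condition on $X$ reduces to infinite variation near time $1$, which is also necessary if the filtration carries a Wiener process. Two borderline cases are not settled here: the critical value of $\rho$ itself in Theorem~\ref{thm:exact}, and non-semimartingales whose variation index is exactly $2$.

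Several ideas are borrowed. Tracking adapted approximations of $\xi$ comes from \cite{dudley,msv}. Integrands that earn the sum of squared increments over one grid were used in \cite{ss,bms}. Summing strategies over dyadic scales, and the role of the variation index $2$ in the existence of arbitrage, go back to Bruneau \cite{bruneau} and Vovk \cite{vovk1,vovk2}. Superpositions of play operators and their energy balance are classical in the theory of hysteresis \cite{bs}. {\L}ochowski \cite{loch1,loch2} applied the play operator and the related truncated variation to Riemann--Stieltjes integrals. What we add is a construction of adapted integrands whose norm, or whose Riemann sums, are controlled by their own gain.

Section~\ref{sec:holder} deals with H\"older continuous processes and the generalized Lebesgue--Stieltjes integral. Section~\ref{sec:rs} contains the Riemann--Stieltjes representation. Section~\ref{sec:gauss} applies both results to Gaussian processes and gives examples.

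\section{Representation theorems for H\"older continuous processes}\label{sec:holder}

Adapted processes are assumed to be progressively measurable. The letter $C$ denotes non-random constants, while constants in $O(\cdot)$ may be random. We write $t_n=1-2^{-n}$. For a function $x$ and an interval $I=[a,b]$ of length $|I|$, put
\[
x(I)=x_b-x_a,\quad \osc(x;I)=\sup_{s,t\in I}|x_t-x_s|,\quad [x]_{\beta,I}=\sup_{s,t\in I,\,s<t}\frac{|x_t-x_s|}{(t-s)^\beta},
\]
and $[x]_\beta=[x]_{\beta,[0,1]}$. The assumptions of \cite{ms} are the following.
\begin{itemize}
\item[$(H)$] $[X]_\theta<\infty$ a.s.\ for some $\theta\in(1/2,1]$.
\item[$(S)$] There are $\lambda,\mu,K_1,K_2>0$ such that for all $\eps>0$ and $0\le s<s+\Delta\le1$
\[
\Prob\Big\{\sup_{s\le t\le s+\Delta}|X_t-X_s|\le\eps\Big\}\le K_1\exp\{-K_2\eps^{-\lambda}\Delta^\mu\}.
\]
\end{itemize}
(The form of $(S)$ printed in \cite{ms} amounts to $K_1=1$. Our results, including the counterexample, hold for both forms.)

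We call $\xi$ \emph{approximable of order} $\rho>0$ if there is an adapted process $Z$ with $|\xi-Z_t|=O((1-t)^\rho)$, $t\to1-$, a.s. The final value of an adapted $\rho$-H\"older process has this property.

Let us recall the integral of \cite{zahle}. For $\alpha\in(0,1)$ put
\begin{gather*}
(D^\alpha_{0+}f)(x)=\frac1{\Gamma(1-\alpha)}\bigg(\frac{f(x)}{x^\alpha}+\alpha\int_0^x\frac{f(x)-f(u)}{(x-u)^{1+\alpha}}\,du\bigg),\\
(D^{1-\alpha}_{1-}g_{1-})(x)=\frac1{\Gamma(\alpha)}\bigg(\frac{g(x)-g(1)}{(1-x)^{1-\alpha}}+(1-\alpha)\int_x^1\frac{g(x)-g(u)}{(u-x)^{2-\alpha}}\,du\bigg),\\
\norm f_{\alpha,t}=\int_0^t\bigg(\frac{|f(s)|}{s^\alpha}+\int_0^s\frac{|f(s)-f(u)|}{(s-u)^{1+\alpha}}\,du\bigg)ds.
\end{gather*}
The generalized Lebesgue--Stieltjes integral is
\begin{equation}\label{eq:gls}
\int_0^1f\,dg=-\int_0^1(D^\alpha_{0+}f)(x)\,(D^{1-\alpha}_{1-}g_{1-})(x)\,dx.
\end{equation}
For $\beta>1-\alpha$ these formulas give
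\begin{equation}\label{eq:basic}
\begin{gathered}
|(D^{1-\alpha}_{1-}g_{1-})(x)|\le C[g]_{\beta,[x,1]}(1-x)^{\beta+\alpha-1},\\
\Big|\int_0^1f\,dg\Big|\le C[g]_\beta\norm f_{\alpha,1}.
\end{gathered}
\end{equation}
If $f,g$ are $\theta$-H\"older and $1-\theta<\alpha<1/2$, then $\int_0^1f\ind{[u,v)}\,dg$ equals the Riemann--Stieltjes integral over $[u,v]$, and the usual change of variable formula holds \cite{zahle}.

We need three elementary inequalities. For $\eps\in(0,1)$,
\begin{equation}\label{eq:interp}
[x]_{(1-\eps)\beta_0+\eps\beta_1,I}\le[x]_{\beta_0,I}^{1-\eps}[x]_{\beta_1,I}^{\eps}.
\end{equation}
Let $\D(J)$ be the family of intervals obtained from $J$ by repeated halving, including $J$. The usual chaining argument shows that for continuous $x$
\begin{equation}\label{eq:chain}
[x]_{\gamma,J}\le c_\gamma\sup_{I\in\D(J)}|x(I)|\,|I|^{-\gamma},\qquad c_\gamma=2/(1-2^{-\gamma}).
\end{equation}
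Finally, let $J=[J^-,J^+]\subset[0,1]$, $v\in J$, $\alpha<\gamma\le1$ and $f(J^-)=0$. Then
\begin{equation}\label{eq:atom}
\norm{f\ind{[J^-,v)}}_{\alpha,1}\le C[f]_{\gamma,J}|J|^{1+\gamma-\alpha}.
\end{equation}
Indeed, extend $\tilde f=f\ind{[J^-,v)}$ by zero to $\mathbb R$. The left-hand side is at most $\int_0^\infty\|\tilde f-\tilde f(\cdot-h)\|_{L^1(\mathbb R)}h^{-1-\alpha}dh$, and the $L^1$-norm is at most $3[f]_{\gamma,J}|J|(h\wedge|J|)^\gamma$.

The next lemma is the key step. Its bound does not involve the H\"older constant of $X$.

\begin{lemma}\label{lem:key}
Let an adapted process $X$ satisfy $(H)$, and let $\alpha\in(1-\theta,1/2)$, $\beta\in(\alpha,1-\alpha)$. For any $T=[s,u]\subset[0,1]$ and $m>0$ there is an adapted process $\phi$, vanishing outside $[s,u)$, such that
\begin{itemize}
\item[$(1)$] $g=\int_0^1\phi\,dX$ is $\F_u$-measurable, $0\le g\le1$, and $g=1$ whenever $[X]_{\beta,T}\ge m$;
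\item[$(2)$] $\norm\phi_{\alpha,1}\le Cm^{-1}|T|^{1-\alpha-\beta}$, where $C$ depends only on $\alpha$ and $\beta$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $\gamma\in(\alpha,\beta)$ and $r\ge2$ with $(1-\alpha-\beta)r>1$, and let $F(y)=|y|^r$. For $J\in\D(T)$ put
\[
a_J=\frac{m|J|^\beta}{2c_\beta},\qquad y^J_t=\frac{X_{t\wedge J^+}-X_{t\wedge J^-}}{a_J},\qquad G_t=\sum_{J\in\D(T)}|y^J_t|^r.
\]
The intervals of the $k$th generation contribute $O(2^{k(1-(\theta-\beta)r)})$ to $G_t$, uniformly in $t$. Since $(\theta-\beta)r>1$, the process $G$ is continuous and adapted, and $G_s=0$. Define $\tau=\inf\{t:G_t=1\}\wedge u$ and
\[
\phi=\sum_{J\in\D(T)}\phi^J,\qquad \phi^J_t=a_J^{-1}F'(y^J_t)\ind{[J^-,J^+\wedge\tau)}(t).
\]
The $k$th generation contributes $O(2^{k(\theta-(\theta-\beta)r)})$ to $\phi_t$, so this series also converges uniformly.

Put $z_I=|y^I_\tau|$, so that $\sum_Iz_I^r=G_\tau\le1$, and
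\[
w_J=\sup_{I\in\D(J)}(|I|/|J|)^{\beta-\gamma}z_I .
\]
Each $I$ has at most one ancestor in each generation. Hence
\begin{equation}\label{eq:w}
\sum_Jw_J^r\le\sum_Iz_I^r\sum_{k\ge0}2^{-k(\beta-\gamma)r}\le C.
\end{equation}
By \eqref{eq:chain}, $[y^J_{\cdot\wedge\tau}]_{\gamma,J}\le c_\gamma w_J|J|^{-\gamma}$, and so $|y^J_{\cdot\wedge\tau}|\le c_\gamma w_J$. As $r\ge2$, it follows that $[F'(y^J_{\cdot\wedge\tau})]_{\gamma,J}\le Cw_J^{r-1}|J|^{-\gamma}$. Now \eqref{eq:atom}, H\"older's inequality and \eqref{eq:w} give
\begin{align*}
\sum_J\norm{\phi^J}_{\alpha,1}&\le\frac Cm\sum_Jw_J^{r-1}|J|^{1-\alpha-\beta}\\
&\le\frac Cm\Big(\sum_J|J|^{(1-\alpha-\beta)r}\Big)^{1/r}\le\frac Cm|T|^{1-\alpha-\beta}.
\end{align*}
This proves (2) and, by \eqref{eq:basic}, allows termwise integration. The change of variable formula gives $\int_0^1\phi^J\,dX=|y_\tau^J|^r$, so $g=G_\tau$. If $g<1$, then $\tau=u$ and $z_I<1$ for all $I$. In that case $[X]_{\beta,T}\le m/2$ by \eqref{eq:chain}.
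\end{proof}

For the converse statements we need claims that are hard to predict.

\begin{lemma}\label{lem:hard}
Let $W$ be an $\mathbb F$-Wiener process, let $0=s_0<s_1<\cdots$ converge to $1$, and let $\rho>0$. Put $\xi=\sum_{n\ge1}2^{-n\rho}U_n$, where
\[
U_n=F_0\big((W_{s_n}-W_{s_{n-1}})/\sqrt{s_n-s_{n-1}}\big)
\]
and $F_0$ is the standard normal distribution function. If $\zeta_n$ are $\F_{s_n}$-measurable and $\rho'>\rho$, then a.s.\ $|\xi-\zeta_n|>2^{-n\rho'}$ for all large $n$.
\end{lemma}
\begin{proof}
The variable $U_{n+1}$ is uniform on $[0,1]$ and independent of $\F_{s_n}\vee\sigma(U_k,k\ge n+2)$. Thus $\Prob\{|\xi-\zeta_n|\le2^{-n\rho'}\}\le2\cdot2^{(n+1)\rho-n\rho'}$, and the Borel--Cantelli lemma applies.
\end{proof}

The critical exponent turns out to be
\[
\kappa_\alpha=\esssup_{\omega}\ \limsup_{n\to\infty}\Big(-\frac1n\log_2[X]_{1-\alpha,[t_n,1]}\Big).
\]
It may be infinite. Under $(H)$ we have $\kappa_\alpha\ge\theta+\alpha-1$.

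\begin{theorem}\label{thm:exact}
Let an adapted process $X$ satisfy $(H)$, and let $\alpha\in(1-\theta,1/2)$.
\begin{itemize}
\item[$(1)$] If $\xi$ is approximable of order $\rho>\kappa_\alpha$, then \eqref{eq:rep} holds for an adapted process $\psi$ with $\norm\psi_{\alpha,1}<\infty$ a.s.
\item[$(2)$] Suppose that there is an $\mathbb F$-Wiener process and $0<\rho<\kappa_\alpha$. Then some bounded $\xi$, approximable of order $\rho$, has no such representation. This $\xi$ does not depend on $\alpha$ and is the final value of an adapted $(\rho\wedge1)$-H\"older process.
\end{itemize}
\end{theorem}
\begin{proof}
(1) Take $\kappa_\alpha<\kappa'<\kappa<\rho$. Choose $\beta\in(\alpha,1-\alpha)$ so close to $1-\alpha$ that $1-\alpha=(1-\eps)\beta+\eps\theta$ with $\kappa'/(1-\eps)<\kappa$. Almost surely, $[X]_{1-\alpha,[t_n,1]}\ge2^{-n\kappa'}$ for large $n$. By \eqref{eq:interp}, then, $[X]_{\beta,[t_n,1]}\ge2\cdot2^{-n\kappa}$ for large $n$. Fix an integer $d\ge2$ with $d(\theta-\beta)>\kappa$. Since $[X]_{\beta,[t_{dn},1]}\le[X]_\theta2^{-dn(\theta-\beta)}$, for large $n$ we have
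\[
[X]_{\beta,[t_n,t_{dn}]}\ge[X]_{\beta,[t_n,1]}-[X]_{\beta,[t_{dn},1]}\ge2^{-n\kappa}.
\]
Let $\phi^n$ and $g_n$ be given by Lemma~\ref{lem:key} with $T=[t_n,t_{dn}]$ and $m=2^{-n\kappa}$. Then $\norm{\phi^n}_{\alpha,1}\le C2^{n\kappa}$, and a.s.\ $g_n=1$ for large $n$.

These integrands will run in parallel, and the shortfall of the $n$th one will be passed to the $(dn)$th. Put $y_1=Z_{t_1}$ and, for $n\ge2$,
\[
y_n=Z_{t_n}-Z_{t_{n-1}}+\begin{cases}(1-g_{n/d})\,y_{n/d},&\text{if $d$ divides $n$},\\0,&\text{otherwise}.\end{cases}
\]
Each $y_n$ is $\F_{t_n}$-measurable, so the process $\psi=\sum_ny_n\phi^n$ is adapted. The sum is locally finite on $[0,1)$. Only finitely many shortfalls are nonzero, so $y_n=O(2^{-n\rho})$ and $\sum_n|y_n|\norm{\phi^n}_{\alpha,1}<\infty$. Also $\sum_ny_n=\xi+\sum_n(1-g_n)y_n$. Hence $\int_0^1\psi\,dX=\sum_ny_ng_n=\xi$.

(2) Take $\xi$ from Lemma~\ref{lem:hard} with $s_n=t_n$, and denote its partial sums by $\xi_n$, with $\xi_0=0$. Let $Z=0$ on $[0,t_1]$, let $Z$ go linearly from $\xi_{n-1}$ to $\xi_n$ on $[t_n,t_{n+1}]$, and let $Z_1=\xi$. Then $Z$ is adapted and $(\rho\wedge1)$-H\"older, and $|\xi-Z_t|\le C(1-t)^\rho$.

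Suppose that \eqref{eq:rep} holds with $\norm\psi_{\alpha,1}<\infty$. The fractional derivative of $X_{\cdot\wedge t_n}$ in \eqref{eq:gls} vanishes on $[t_n,1)$, so $\zeta_n=\int_0^1\psi_t\,dX_{t\wedge t_n}$ is $\F_{t_n}$-measurable. Moreover, $\xi-\zeta_n=\int_0^1\psi_t\,dX_{t\vee t_n}$. Choose $\rho<\rho'<\kappa<\kappa_\alpha$ and $\eps\in(0,1)$ with $(1-\eps)\kappa>\rho'$. By \eqref{eq:basic} with $\beta=(1-\eps)(1-\alpha)+\eps\theta$, and by \eqref{eq:interp},
\[
|\xi-\zeta_n|\le C\norm\psi_{\alpha,1}[X]_\theta^\eps\,[X]_{1-\alpha,[t_n,1]}^{1-\eps}.
\]
With positive probability, $[X]_{1-\alpha,[t_n,1]}\le2^{-n\kappa}$ infinitely often. On this event $|\xi-\zeta_n|\le2^{-n\rho'}$ infinitely often, contrary to Lemma~\ref{lem:hard}.
\end{proof}

We can now give the optimal form of \cite[Theorem~2.1]{ms}.

\begin{theorem}\label{thm:smallball}
Let an adapted process $X$ satisfy $(H)$ and $(S)$, and let $\xi$ be approximable of order
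\[
\rho>\mu/\lambda-\theta .
\]
Then for every $\alpha$ with $1-\theta<\alpha<\frac12\wedge(1+\rho-\mu/\lambda)$ there is an adapted process $\psi$ such that $\norm\psi_{\alpha,1}<\infty$ and \eqref{eq:rep} holds.

Conversely, let $\theta\in(1/2,1]$ and $\lambda,\mu>0$ with $\mu/\lambda>\theta$. On a suitable stochastic basis there are an adapted $X$ satisfying $(H)$ and $(S)$, and a $\xi$ approximable of order $\mu/\lambda-\theta$, for which no such $\psi$ exists for any $\alpha\in(1-\theta,1/2)$.
\end{theorem}
\begin{proof}
For $a>\mu/\lambda$, assumption $(S)$ and the Borel--Cantelli lemma show that a.s.
\begin{equation}\label{eq:osc}
\osc(X;I)>|I|^a\quad\text{for all sufficiently short }I\in\D([0,1]).
\end{equation}
Taking $I=[t_n,1]$ we get $\kappa_\alpha\le\mu/\lambda+\alpha-1<\rho$, and Theorem~\ref{thm:exact}\,(1) applies.

For the converse put $a=\mu/\lambda$. For $b\ge1$ let $w_b(t)=(1-t)^b$. For $b<1$ let $w_b(t)=\sum_{k\ge1}N^{-kb}\sin(N^kt)$ with $N$ large. In both cases $w_b$ is $(b\wedge1)$-H\"older and $\osc(w_b;I)\ge c|I|^b$ for some $c>0$ and all $I\subset[0,1]$; for $b<1$ see \cite[Example~11.3]{falconer}. Let $x$ be the continuous function equal to $w_\theta$ on $[0,1/2]$ and to $w_a+\mathrm{const}$ on $[1/2,1]$. Its exact H\"older order is $\theta$, and $\osc(x;I)\ge c'|I|^a$ with $c'>0$.

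Take a basis carrying an $\mathbb F$-Wiener process and an $\F_0$-measurable $R>0$ with $\Prob\{R\le r\}=\exp\{-r^{-\lambda}\}$. Then $X=Rx$ satisfies $(H)$, and it satisfies $(S)$ with $K_1=1$ and $K_2=(c'/2)^\lambda$. For $\alpha\in(1-\theta,1/2)$ and $t\ge1/2$ we have $[x]_{1-\alpha,[t,1]}\le C(1-t)^{a+\alpha-1}$. Hence $\kappa_\alpha\ge a+\alpha-1>a-\theta$, and Theorem~\ref{thm:exact}\,(2) applies with $\rho=a-\theta$.
\end{proof}

\begin{remark}
The threshold of \cite{ms} equals $(\mu/\lambda-\theta)/\theta$, so the improvement is strict whenever $\theta<1\wedge(\mu/\lambda)$. Since $\kappa_\alpha>0$, Theorem~\ref{thm:exact}\,(2) also shows that the restriction on $\xi$ noted in \cite[Remark~2.5]{ms} belongs to the class $\norm\psi_{\alpha,1}<\infty$, and not only to the method used there. To represent all random variables one has to leave this class.
\end{remark}

\section{Riemann--Stieltjes representation of arbitrary random variables}\label{sec:rs}

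For a partition $\pi$ of $[0,1]$ into intervals $I_i$ with arbitrary tags $v_i\in I_i$, put
\[
S_\pi(f,g)=\sum_if(v_i)\,g(I_i),\qquad S^*(f,g)=\sup_\pi|S_\pi(f,g)|.
\]
In this section $\int_0^1f\,dg$ is the limit of $S_\pi(f,g)$ as the mesh of $\pi$ tends to zero. It exists if $f,g$ are continuous and one of them has bounded variation.

Let $\var_p(x;I)$ be the supremum of $\sum_i|x(I_i)|^p$ over partitions of $I$, and let $\var_p(x)=\var_p(x;[0,1])$. For a continuous adapted process $X$, the variation index at time $1$ is the random variable
\[
\mathsf p=\inf\{p\ge1:\var_p(X;[t,1])<\infty\text{ for some }t<1\}\in[1,\infty].
\]
Our only assumption is the following.
\begin{itemize}
\item[$(V)$] Almost surely, $\var_1(X;[t,1])=\infty$ for all $t<1$, and $\mathsf p\neq2$.
\end{itemize}
Write $\F_{1-}=\sigma(\bigcup_{t<1}\F_t)$. If $\psi$ is adapted, the left-point sums are $\F_{1-}$-measurable, so only $\F_{1-}$-measurable variables can be represented. For the filtration generated by a continuous process, $\F_{1-}=\F_1$.

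\subsection{Estimates for the play operator}

Let $x$ be continuous on $[0,1]$ with $x_0=0$, and let $\eta>0$. There is a unique continuous function $P$ of bounded variation such that $P_0=0$, the difference $Y=x-P$ stays in $[-\eta,\eta]$, and $P$ increases only when $Y=\eta$ and decreases only when $Y=-\eta$. The restriction of $P$ to $[0,t]$ depends continuously on the restriction of $x$ to $[0,t]$, and stopping $x$ stops $P$. The map $x\mapsto P$ is the play operator, and $x\mapsto Y$ is the Skorokhod map on $[-\eta,\eta]$; see \cite{bs,klrs}. Denote by $L$ the total variation measure of $P$, so that $Y\,dP=\eta\,dL$. We recall the proofs of the standard properties that we need.

\begin{lemma}\label{lem:play}
Let $I=[a,b]$, $o=\osc(x;I)$, $v\in I$ and $p\ge1$. Write $\tilde f=f-f_v$ for any function $f$. Then
\begin{gather}
o-2\eta\le\osc(P;I)\le o\wedge L(I),\qquad\osc(Y;I)\le2(o\wedge\eta),\label{eq:p1}\\
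\eta L([0,1])\le\eta^2+4^p\eta^{2-p}\var_p(x),\label{eq:p2}\\
\int_a^b\tilde P\,dx=\frac12\big(\tilde x^2-\tilde Y^2\big)\Big|_a^b-\int_a^b\tilde Y\,dP.\label{eq:p3}
\end{gather}
In particular,
\begin{equation}\label{eq:p4}
\int_0^1P\,dx=\tfrac12(x_1^2-Y_1^2)-\eta L([0,1]).
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $s<t$ lie in $I$ and $P_t>P_s$. At the first time $t'>s$ when $P$ reaches $P_t$, we have $Y_{t'}=\eta$. Hence $P_t-P_s\le x_{t'}-x_s\le o$. The case $P_t<P_s$ is symmetric. Thus $\osc(P;I)\le o$, and the rest of \eqref{eq:p1} follows from $x=P+Y$.

Cut $[0,1]$ at the successive times when $x$ has moved by $\eta/4$. There are at most $1+(4/\eta)^p\var_p(x)$ pieces. On each piece the oscillation of $x$ is at most $\eta/2$, so $Y$ cannot take both values $\pm\eta$. Hence $P$ is monotone there, with variation at most $\eta/2$. This gives \eqref{eq:p2}.

For \eqref{eq:p3}, write $dx=dP+dY$ and integrate $\tilde P\,dY$ by parts. Taking $a=v=0$ and $b=1$ gives \eqref{eq:p4}.
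\end{proof}

Let $P^j,Y^j,L^j$ correspond to $\eta_j=2^{-j}$. Given $p>1$, $\delta\in(0,1]$ and integers $0\le m\le n$, put
\[
c_j=\delta\,\eta_m^{1-p}\eta_j^{p-2},\qquad A(I)=\sum_{j=m}^nc_j\eta_jL^j(I),\qquad A_t=A([0,t]).
\]
We use two integrands. The first trades against the recent moves of $x$, and the second follows them. Each earns approximately $A_1$, and $A_1$ also bounds its Riemann sums.

\begin{lemma}\label{lem:two}
Let $|x|\le1$. The constants $C$ below depend only on $p$.
\begin{itemize}
\item[$(1)$] If $p>2$, take $m=0$, $\Phi=-\sum_{j=0}^nc_jP^j$ and $R=0$. If $\var_p(x)=\infty$, then $A_1\to\infty$ as $n\to\infty$.
\item[$(2)$] If $1<p'<p<2$, take $\Phi=\sum_{j=m}^nc_j(P^n-P^j)$ and
\[
R=\delta\,\eta_m^{1-p}\eta_n^{p-p'}(1+\var_{p'}(x)).
\]
If $\var_1(x)=\infty$, then $A_1\to\infty$ as $m\to\infty$, uniformly in $n\ge m$.
\end{itemize}
In both cases
\[
\sup|\Phi|\le C\delta,\quad\Big|\int_0^1\Phi\,dx-A_1\Big|\le C(\delta+R),\quad S^*(\Phi,x)\le C(A_1+\delta+R).
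\]
\end{lemma}
\begin{proof}
Consider an interval $I$ of a partition, with tag $v$ and $o=\osc(x;I)\le2$, and put $e_j=\int_I(P^j-P^j_v)\,dx$. Let $k$ be the smallest index in $\{m,\dots,n\}$ with $\eta_k\le o/4$, if there is one. By \eqref{eq:p1}, $L^k(I)\ge o/2$. Thus
\begin{equation}\label{eq:k}
c_k\eta_ko\le2A(I),\qquad\text{and}\quad o<8\eta_k\ \text{ if }k>m.
\end{equation}
The difference $\int_0^1\Phi\,dx-S_\pi(\Phi,x)$ is the sum of the errors $\int_I(\Phi-\Phi_v)\,dx$. For the bound on $S^*$ it therefore suffices to show that their absolute values add up to at most $C(A_1+R)$.

(1) The weights $c_j$ decrease geometrically, $\sum_jc_j\le C\delta$, and $|P^j|\le2$. This and \eqref{eq:p4} give the first two bounds. In \eqref{eq:p3} we have $\tilde x^2-\tilde Y^2=\tilde P^2+2\tilde P\tilde Y$ and $|\tilde Y|\le2\eta$, so
\[
|e_j|\le\tfrac12\osc(P^j;I)^2+4\eta_jL^j(I).
\]
If $\eta_j>o/4$, then $\osc(P^j;I)^2\le oL^j(I)\le4\eta_jL^j(I)$. The remaining indices, if any, are $j\ge k$. Here $k>0$ because $o\le2$, so \eqref{eq:k} gives
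\[
\sum_{j\ge k}c_j\osc(P^j;I)^2\le Cc_ko^2\le CA(I).
\]
Hence $\sum_jc_j|e_j|\le CA(I)$, as required.

If $o>0$, then $k$ exists for large $n$, and \eqref{eq:k} gives $A(I)\ge\delta\,8^{-p}o^p$. Summing over a partition, we get $\lim_{n\to\infty}A_1\ge\delta\,8^{-p}\var_p(x)$.

(2) Now $c_j$ increases geometrically, while $c_j\eta_j=\delta2^{-(j-m)(p-1)}$ decreases geometrically. Since $P^n-P^j=Y^j-Y^n$, we have $|\Phi|\le2\sum_jc_j\eta_j\le C\delta$. By \eqref{eq:p4} and \eqref{eq:p2},
\[
\Big|\int_0^1\Phi\,dx-A_1\Big|\le\sum_jc_j\eta_j^2+Cc_n\eta_nL^n([0,1])\le C(\delta+R).
\]
In $e_n-e_j$ the terms $\tilde x^2$ of \eqref{eq:p3} cancel. So, by \eqref{eq:p1},
\[
|e_n-e_j|\le4(o\wedge\eta_j)^2+2\eta_jL^j(I)+2\eta_nL^n(I).
\]
Since $\sum_jc_j\le Cc_n$, this yields
\[
\sum_jc_j|e_n-e_j|\le4\sum_jc_j(o\wedge\eta_j)^2+CA(I).
\]
If $k$ exists, then by \eqref{eq:k}
\[
\sum_{j\ge k}c_j\eta_j^2\le Cc_k\eta_k^2\le CA(I),\qquad\sum_{m\le j<k}c_jo^2\le Cc_ko^2\ind{\{k>m\}}\le CA(I).
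\]
Otherwise $o<4\eta_n$, and $\sum_jc_jo^2\le Cc_n\eta_n^{2-p'}o^{p'}$. The numbers $o^{p'}$ add up to at most $\var_{p'}(x)$ over a partition, so these intervals contribute at most $CR$.

Finally, $A_1\ge\delta L^m([0,1])$, and $\liminf_{m\to\infty}L^m([0,1])\ge\var_1(x)$ by \eqref{eq:p1}.
\end{proof}

\subsection{Representation theorem}

The point of the next lemma is that $K$ does not depend on $s$ or $\delta$.

\begin{lemma}\label{lem:unit}
Let a continuous adapted process $X$ satisfy $(V)$. For every $\eps>0$ there are $K\ge1$ and $s^*<1$ with the following property. For any $s\in[s^*,1)$ and $\delta\in(0,1]$ there are $s'\in(s,1)$ and a continuous adapted process $\phi$ of bounded variation, vanishing outside $(s,s')$, such that $|\phi|\le\delta$ and
\[
\Prob\Big\{\Big|\int_0^1\phi\,dX-1\Big|\le\delta,\ S^*(\phi,X)\le K\Big\}\ge1-\eps.
\]
\end{lemma}
\begin{proof}
The event $\{\mathsf p>2\}$ belongs to $\F_{1-}$, so it can be approximated by events from $\bigcup_{t<1}\F_t$. Using $(V)$, we can therefore find numbers $1<p'<p<2<q$, $M<\infty$, $s^*<1$, an event $B\in\F_{s^*}$, and an event $E$ with $\Prob(E)\ge1-\eps/2$ such that
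\begin{itemize}
\item $\osc(X;[0,1])\le M$ and $\osc(X;[s^*,1])<1$ on $E$;
\item $\mathsf p>q$ on $E\cap B$, and $\var_{p'}(X;[s^*,1])<\infty$ on $E\setminus B$.
\end{itemize}
Fix $s\in[s^*,1)$ and $\delta'\in(0,1]$. Let $x$ be the process $X_{t\vee s}-X_s$, stopped when its absolute value reaches $1$. This stopping does not occur on $E$. Define $\Phi$, $A$ and $R$ by Lemma~\ref{lem:two} with $\delta'$ in place of $\delta$, using case (1) with exponent $q$ on $B$, and case (2) on $\Omega\setminus B$. The processes $\Phi$ and $A$ are continuous and vanish on $[0,s]$. They are adapted because $B\in\F_s$.

By Lemma~\ref{lem:two}, we can choose non-random $m$ (for case (2)), then $n$, and then $u\in(s,1)$, so that
\[
E'=E\cap\{A_u>1,\ R\le\delta'\}
\]
has probability at least $1-\eps$. Put $\tau=\inf\{t:A_t=1\}\wedge u$, and from now on replace $x$ by $x_{\cdot\wedge\tau}$. This stops $\Phi$ and $A$ at $\tau$ and does not increase $R$. On $E'$ we now have $A_1=1$, so
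\begin{equation}\label{eq:stopped}
\Big|\int_0^1\Phi\,dx-1\Big|\le C\delta',\qquad S^*(\Phi,x)\le C,
\end{equation}
where $C$ depends only on $p$ and $q$.

Let $s'=(1+u)/2$. Let $\ell$ equal $0$ on $[0,u]$, equal $1$ on $[s',1]$, and be linear on $[u,s']$. The process $\phi=(1-\ell)\Phi=\Phi-\Phi_1\ell$ is continuous, adapted and of bounded variation. It vanishes outside $(s,s')$, and $|\phi|\le C\delta'$. For any $\pi$,
\[
S_\pi(\phi,X)=S_\pi(\Phi,x)+S_\pi(\Phi,X-x)-\Phi_1S_\pi(\ell,X).
\]
On $E'$, summation by parts gives $|S_\pi(\ell,X)|\le M$. In the middle sum, the intervals contained in $[0,s]$ or in $[s,\tau]$ contribute nothing, since $\Phi$ vanishes on $[0,s]$ and $X-x$ is constant on $[s,\tau]$. The intervals contained in $[\tau,1]$ give a telescoping sum, and there are at most two other intervals. As the oscillation of $X-x$ is at most $2M$, we obtain
\[
|S_\pi(\phi,X)-S_\pi(\Phi,x)|\le7M\sup|\Phi|\le CM\delta'
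\]
for all $\pi$. The same bound then holds for the integrals. In view of \eqref{eq:stopped}, it remains to take $K=C(1+M)$ with $C$ large enough, and $\delta'=\delta/K$.
\end{proof}

\begin{theorem}\label{thm:rs}
Let a continuous adapted process $X$ satisfy $(V)$, let $\xi$ be any $\F_{1-}$-measurable random variable, and let $\eps\in(0,1)$. Then there is an adapted process $\psi$, continuous on $[0,1]$, such that almost surely the Riemann--Stieltjes integral $\int_0^1\psi\,dX$ exists and equals $\xi$. Moreover, $|\psi|\le\eps$, $\psi=0$ on $[0,1-\eps]$, $\psi_1=0$, and $\psi$ has bounded variation on $[0,t]$ for each $t<1$.
\end{theorem}
\begin{proof}
Let $K_k$ and $s_k^*$ be given by Lemma~\ref{lem:unit} for the probability $2^{-k}$. We may assume that $K_k$ increases with $k$. Put $b_k=2^{-k}/K_{k+1}$, $s_0'=1-\eps$ and $V_0=0$. We define times $s_k<s_k'$, processes $\psi^k$ and $\F_{s_k'}$-measurable variables $V_k$ inductively.

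By martingale convergence, $\tan\E[\arctan\xi\mid\F_t]\to\xi$ as $t\to1-$. So there are $s_k<1$ with $s_k\ge\max(s_{k-1}',s_k^*,t_k)$ and an $\F_{s_k}$-measurable $\xi_k$ such that
\[
\Prob\{|\xi-\xi_k|>b_k\}\le2^{-k}.
\]
Put $y_k=\xi_k-V_{k-1}$, and choose a number $M_k\ge1$ with $\Prob\{|y_k|>M_k\}\le2^{-k}$. Let $s_k'$ and $\phi^k$ be given by Lemma~\ref{lem:unit} with $s=s_k$ and $\delta=\eps b_k/M_k$. Set
\[
\psi^k=y_k\ind{\{|y_k|\le M_k\}}\phi^k,\qquad V_k=V_{k-1}+\int_0^1\psi^k\,dX.
\]
The processes $\psi^k$ vanish outside the disjoint intervals $(s_k,s_k')$, and $|\psi^k|\le\eps2^{-k}$. Hence $\psi=\sum_k\psi^k$ is adapted and continuous, and it has the properties in the last sentence of the theorem.

By the Borel--Cantelli lemma, almost surely for all large $k$,
\[
|\xi-\xi_k|\le b_k,\qquad|V_k-\xi_k|\le b_k,\qquad S^*(\psi^k,X)\le K_k|y_k|.
\]
For large $k$, therefore, $|V_k-\xi|\le2b_k$ and $|y_{k+1}|\le3b_k$, so that $S^*(\psi^{k+1},X)\le3\cdot2^{-k}$. Consequently, for large $k$ and every tagged partition $\pi$,
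\[
|S_\pi(\psi,X)-\xi|\le\big|S_\pi(\psi^1+\dots+\psi^k,X)-V_k\big|+2b_k+6\cdot2^{-k}.
\]
The first term on the right tends to zero with the mesh, since $\psi^1+\dots+\psi^k$ is continuous and has bounded variation. Letting $k\to\infty$ completes the proof.
\end{proof}

Neither part of $(V)$ can be dropped.

\begin{proposition}\label{prop:nec}
Suppose that there is an $\mathbb F$-Wiener process, and let $X$ be continuous and adapted. Assume that either
\begin{itemize}
\item[$(a)$] the event $E=\{\var_1(X;[t,1])<\infty\text{ for some }t<1\}$ has positive probability, or
\item[$(b)$] $X$ is a semimartingale.
\end{itemize}
Then some bounded $\F_{1-}$-measurable $\xi$ is not the Riemann--Stieltjes integral of any continuous adapted process with respect to $X$.
\end{proposition}
\begin{proof}
In case $(a)$, $\var_1(X;[t,1])\to0$ on $E$ as $t\to1$. Choose non-random $s_n\uparrow1$ so fast that, a.s.\ on $E$, $\var_1(X;[s_n,1])\le4^{-n}$ for large $n$. In case $(b)$, put $E=\Omega$ and write $X=M+D$, where $M$ is a continuous local martingale and $D$ is continuous of bounded variation. Choose $s_n$ so that a.s.\ $\var_1(D;[s_n,1])\le4^{-n}$ and $\langle M\rangle_1-\langle M\rangle_{s_n}\le64^{-n}$ for large $n$.

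Take $\xi$ from Lemma~\ref{lem:hard} with $\rho=1$, and suppose that \eqref{eq:rep} holds with $\psi$ continuous and adapted. The variable $\zeta_n=\int_0^{s_n}\psi\,dX$ is $\F_{s_n}$-measurable. We claim that $\xi-\zeta_n=O(4^{-n})$ a.s.\ on $E$. This is clear in case $(a)$. In case $(b)$ the Riemann--Stieltjes integral coincides with the It\^o integral, as the left-point sums converge to both. The process $\int_0^\cdot\psi\,dM$ is a Wiener process run with the clock $\int_0^\cdot\psi^2d\langle M\rangle$, and Wiener paths are locally $1/3$-H\"older. The claim follows, and it contradicts Lemma~\ref{lem:hard} with $\rho'=3/2$.
\end{proof}

\begin{corollary}\label{cor:iff}
Let an adapted process $X$ satisfy $(H)$.
\begin{itemize}
\item[$(1)$] If $(S)$ holds with $\mu<\lambda$, then so does the conclusion of Theorem~\ref{thm:rs}.
\item[$(2)$] Suppose that there is an $\mathbb F$-Wiener process. Then every $\F_{1-}$-measurable random variable is the Riemann--Stieltjes integral of a continuous adapted process if and only if a.s.\ $\var_1(X;[t,1])=\infty$ for all $t<1$.
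\end{itemize}
\end{corollary}
\begin{proof}
Assumption $(H)$ gives $\mathsf p\le1/\theta<2$. Under $(S)$, \eqref{eq:osc} gives $\mathsf p\ge\lambda/\mu$. Apply Theorem~\ref{thm:rs} and Proposition~\ref{prop:nec}.
\end{proof}

\section{Representation results for Gaussian processes}\label{sec:gauss}

Let $X$ be a continuous adapted centered Gaussian process. As in \cite{ms}, consider the following bounds for $s,t\in[0,1]$, with $C_1,C_2>0$ and $H_1,H_2\in(0,1]$:
\begin{itemize}
\item[$(A1)$] $\E(X_t-X_s)^2\ge C_1|t-s|^{2H_1}$;
\item[$(A2)$] $\E(X_t-X_s)^2\le C_2|t-s|^{2H_2}$.
\end{itemize}

\begin{theorem}\label{thm:gauss}
\begin{itemize}
\item[$(1)$] Assume $(A1)$ and $(A2)$ with $H_2>1/2$. If $\xi$ is approximable of order $\rho>H_1-H_2$, then \eqref{eq:rep} holds for an adapted $\psi$ with $\norm\psi_{\alpha,1}<\infty$ for some $\alpha\in(1-H_2,1/2)$.
\item[$(2)$] Assume either $(A1)$ and $(A2)$ with $1/2<H_2\le H_1<1$, or $(A1)$ with $H_1<1/2$. Then the conclusion of Theorem~\ref{thm:rs} holds.
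\end{itemize}
\end{theorem}
\begin{proof}
By $(A2)$, $X$ is H\"older continuous of every order below $H_2$. By $(A1)$,
\begin{equation}\label{eq:anti}
\Prob\{|X(I)|\le\eps\}\le C\eps|I|^{-H_1}.
\end{equation}
(1) For $a>H_1$, \eqref{eq:anti} and the Borel--Cantelli lemma give $|X_1-X_{t_n}|>2^{-na}$ for large $n$. Thus $\kappa_\alpha\le H_1+\alpha-1$, which is less than $\rho$ for $\alpha$ close to $1-H_2$. Apply Theorem~\ref{thm:exact}.

(2) Let $p<1/H_1$ and $H_1<a<1/p$. Split $[t,1]$ into $N$ equal intervals. By \eqref{eq:anti} and Markov's inequality, with probability tending to $1$ at least half of the increments exceed $N^{-a}$ in absolute value. On this event $\var_p(X;[t,1])\ge N^{1-ap}/2$. Hence $\mathsf p\ge1/H_1$ a.s. Under $(A2)$ we also have $\mathsf p\le1/H_2$, so $(V)$ holds in both cases.
\end{proof}

\begin{remark}
Theorem~4.1 of \cite{ms} requires, in addition, positively correlated increments and $2H_1-1<H_2$. Its threshold is
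\[
\frac{(1+H_2)(H_1-H_2)}{H_2+1-2H_1}\ge3(H_1-H_2).
\]
\end{remark}

For quasi-helices, that is, for $H_1=H_2$, formula \eqref{eq:gls} itself represents every random variable if one asks only for its absolute convergence. In \cite{ss} this formula was used for fBm and log-H\"older claims, with a stronger weighted integrability condition on $D^\alpha_{0+}\psi$.

\begin{proposition}\label{prop:frac}
Assume $(A1)$ and $(A2)$ with $H_1=H_2=H>1/2$, and let $\alpha\in(1-H,1/2)$. For every $\F_{1-}$-measurable $\xi$ there is an adapted process $\psi$ such that, almost surely, $\norm\psi_{\alpha,t}<\infty$ for all $t<1$, and the right-hand side of \eqref{eq:gls} with $f=\psi$, $g=X$ converges absolutely and equals $\xi$.
\end{proposition}
\begin{proof}
Fix $\alpha<\beta<1-\alpha<\theta<H$. Choose $s_k=1-\Delta_k$ with $0<\Delta_{k+1}\le\Delta_k/2$, and $\F_{s_k}$-measurable $\xi_k$ with $\xi-\xi_k=O(8^{-k})$ a.s. Let $\phi^k$ and $g_k$ be given by Lemma~\ref{lem:key} with $T=[s_k,s_k+\Delta_k/2]$ and $m=2^{-k}\Delta_k^{H-\beta}$. Then $\norm{\phi^k}_{\alpha,1}\le C2^k\Delta_k^{1-\alpha-H}$, and $\Prob\{g_k\ne1\}\le C2^{-k}$ by \eqref{eq:anti}.

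Kolmogorov's continuity theorem and scaling give $\E[X]_{\theta,[s_k,1]}\le C\Delta_k^{H-\theta}$. Since $D^\alpha_{0+}\phi^k$ vanishes before $s_k$, it follows from \eqref{eq:basic} that
\[
Q_k=\int_0^1|D^\alpha_{0+}\phi^k|\,|D^{1-\alpha}_{1-}X_{1-}|\,dx\quad\text{satisfies}\quad\E Q_k\le C2^k.
\]
Put $y_k=\xi_k-\sum_{i<k}y_ig_i$ and $\psi=\sum_ky_k\phi^k$. This process is adapted, and the sum is locally finite on $[0,1)$. For large $k$ we have $g_k=1$, so $\sum_{i\le k}y_ig_i=\xi_k$ and $y_{k+1}=\xi_{k+1}-\xi_k=O(8^{-k})$. Hence $\sum_k|y_k|Q_k<\infty$ a.s. By dominated convergence, the integral equals $\sum_ky_kg_k=\xi$.
\end{proof}

\subsection{Examples}

\subsubsection{Fractional Brownian motion}
Let $X=B^H$, $H\in(0,1)$, with its own filtration. By Theorem~\ref{thm:gauss}\,(2) and Proposition~\ref{prop:nec}\,$(b)$, every $\F_1$-measurable random variable is the Riemann--Stieltjes integral of a continuous adapted process if and only if $H\ne1/2$.

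For $H>1/2$ and $\alpha\in(1-H,1/2)$ we have $\kappa_\alpha=H+\alpha-1$. The filtration is generated by a Wiener process \cite{nvv}, so Theorem~\ref{thm:exact}\,(2) applies. Taking $H=H_1$, we see that for $1/2<H_2<H_1<1$ the threshold in Theorem~\ref{thm:gauss}\,(1) cannot be lowered.

\subsubsection{Subfractional and bifractional Brownian motions}
Subfractional Brownian motion with parameter $H$ satisfies $(A1)$ and $(A2)$ with $H_1=H_2=H$, see \cite{bgt}. Bifractional Brownian motion with parameters $H\in(0,1)$, $K\in(0,1]$ satisfies them with $H_1=H_2=HK$, see \cite{hv}. So the conclusion of Theorem~\ref{thm:rs} holds for these processes whenever $H\ne1/2$, respectively $HK\ne1/2$. No information on the correlation of their increments is needed.

\end{document}
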